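# An $O(n^{2/3})$-approximation for the Gromov–Hausdorff Distance between Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gromov–Hausdorff distance measures how far two metric spaces are from being isometric. For trees with $n$ vertices and unit-length edges, it can be approximated within a factor $O(\sqrt n)$ in polynomial time. For general unweighted graphs, any approximation decides graph isomorphism, and even with an isomorphism test no factor $n^{1-\Omega(1)}$ was known. We give an $O(n^{2/3})$-approximation for all connected unweighted graphs. It runs in polynomial time apart from isomorphism tests, and hence in quasi-polynomial time. The exponent is optimal: a quasi-polynomial-time $n^{2/3-\varepsilon}$-approximation would break learning with errors with a polynomial modulus. Up to a factor $O(\log^{1/3} n)$, both results also hold when the vertices must be matched by a bijection.

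## 1 Introduction

Meshes, networks and molecules are often represented as graphs, with their geometry given by shortest paths. An isomorphism test tells whether two such objects are the same, but says nothing about objects that are merely similar. The Gromov–Hausdorff distance fills this role. It asks for a correspondence between the two vertex sets that changes every distance as little as possible.

Agarwal et al. [1] gave the first nontrivial approximation results for trees. They show that a factor below $3$ is NP-hard (see also Schmiedl [15]), and they give a polynomial-time $O(\sqrt n)$-approximation for trees with unit-length edges. Later algorithms also concern restricted inputs. Farahbakhsh Touli and Wang [8] give a fixed-parameter constant-factor approximation for trees, and Majhi [11] gives a constant-factor approximation in the plane.

Much less is known for arbitrary graphs. Their distance is zero exactly when they are isomorphic, so every approximation is at least as hard as graph isomorphism [1]. Conversely, an isomorphism test gives a trivial factor $n$. To our knowledge, this factor has not been improved by any power of $n$.

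The variant in which the correspondence must be a bijection was studied for point sets by Hall and Papadimitriou [9], and recently for graphs by Breitung et al. [4]. The latter name the tree algorithm of [1] as the only positive result in this direction. They point out that it does not extend to bijections, for which no sublinear guarantee was known even on trees.

Our approach comes from the Fréchet distance between curves. Van der Horst, van Kreveld, Ophelders and Speckmann [10] approximate that distance by finding *sparse columns*, which a matching can cross in only few *passages*. They use signature vertices to pin the matching down in these columns, and treat everything in between coarsely. We show that this idea works for graphs, although graphs have no order along which to match.

**Results.** Let $G$ and $H$ be connected unweighted graphs with at most $n$ vertices each, and let $\mathrm{opt}=2d_{GH}(G,H)$. We compute a correspondence with distortion $O((n^2\,\mathrm{opt})^{1/3})$, which is an $O(n^{2/3})$-approximation (Theorem 5). The algorithm takes polynomial time plus polynomially many isomorphism tests.

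For bijections we obtain the factor $O(n^{2/3}\log^{1/3}n)$ (Theorem 8), and on trees this takes polynomial time (Theorem 10). Finally, assuming the hardness of learning with errors, neither problem has a quasi-polynomial-time $n^{2/3-\varepsilon}$-approximation (Theorem 14). Under this assumption, the best exponent for general graphs is therefore exactly $2/3$.

Section 1.1 fixes notation and Section 1.2 sketches the approach. Section 2 gives the algorithm, Section 3 extends it to bijections, and Section 4 proves the lower bound.

### 1.1 Preliminaries

**Graphs and correspondences.** We write $d$ for the shortest-path distance in either graph. The *distortion* of a relation $R\subseteq V(G)\times V(H)$ is
$$\mathrm{dis}(R)=\max_{(v,w),(v',w')\in R}|d(v,v')-d(w,w')|.$$
If $(v,w)\in R$, then $v$ and $w$ are *partners*. The relation is a *correspondence* if every vertex has a partner. The minimum distortion of a correspondence is $\mathrm{opt}=2d_{GH}(G,H)$. If both graphs have exactly $n$ vertices, $\mathrm{opt}_{\mathrm{bij}}$ is the minimum distortion of a bijection. Both values are integers below $n$, and they vanish exactly when the graphs are isomorphic.

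**Isomorphism tests.** Graph isomorphism can be decided in quasi-polynomial time, that is, in time $2^{(\log n)^{O(1)}}$ [2]. Finding an isomorphism between graphs with colored edges and labeled vertices reduces to it in polynomial time. For labeled rooted trees, the task takes polynomial time.

**Learning with errors.** Let $W\in\mathbb Z_q^{m\times k}$ and $s\in\mathbb Z_q^k$ be uniformly random. Let $x\in\mathbb Z^m$ have independent rounded Gaussian entries with standard deviation $\sqrt k$. The task is to distinguish $(W,Ws+x)$ from $(W,b)$, where $b$ is uniform.

The *LWE hypothesis* states that, for all $m$ and $q\ge k$ polynomially bounded in $k$, no randomized quasi-polynomial-time algorithm does this with constant advantage. By [13, 14], its failure would give a quasi-polynomial quantum algorithm that approximates worst-case lattice problems within a polynomial factor. Only Theorem 14 uses the hypothesis.

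### 1.2 Algorithmic outline

Suppose that a correspondence with distortion $\delta$ exists. We guess one pair of partners and run a breadth-first search from each. The search layers take the place of the columns in [10]. We keep every $\Delta$-th layer, with an offset chosen so that only $N=O(n/\Delta+1)$ vertices are kept. Every vertex is within distance $O(\Delta)$ of a kept vertex.

The kept vertices of the two graphs need not correspond. A dead end may just reach a layer in $G$ and just miss it in $H$. We therefore need a substitute for signatures. We give each kept vertex a *penalty*, which is zero if a shortest path from the root continues through it to the next kept layer. A vertex of small penalty has a counterpart in the same layer of the other graph. This counterpart may lie far from its partner, but then its penalty is smaller by about the same amount.

Next we group the vertices of small penalty into passages. The correspondence induces a bijection between passages, and it preserves their penalized distances up to $O(\delta)$. There are at most $N^2$ such distances, so we can round them consistently with error $O(N^2\delta)$. An isomorphism test then matches the passages of all layers at once. The total error is $O(\Delta+N^2\delta)$, which is smallest for $\Delta\approx(n^2\delta)^{1/3}$.

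Several ingredients are standard. The choice of offset is Baker's shifting technique [3]. Cutting at a gap between critical values before testing isomorphism is a pigeonhole step, which Agarwal et al. [1] use for trees. The grouping follows the stability of single linkage [7], with vertex weights in the spirit of [5].

## 2 The algorithm

Fix an integer $\delta\in[1,n]$, an integer $\Delta\ge100(n^2\delta)^{1/3}$, and roots $o_G\in V(G)$ and $o_H\in V(H)$. Note that $\Delta\ge100\delta$. A *$\delta$-correspondence* is a correspondence with distortion at most $\delta$ that contains $(o_G,o_H)$. The *height* $h(v)$ of a vertex is its distance to the root of its graph.

### 2.1 Sparse layers

For a residue $t_0$ modulo $\Delta$, consider the heights $t>\Delta$ with $t\equiv t_0$. Each vertex has such a height for at most one residue. We can therefore choose $t_0$ so that at most $2n/\Delta$ vertices of the two graphs do. We call the chosen heights *layers*.

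Let $A$ consist of $o_G$ and the vertices of $G$ in the layers, and define $B$ likewise for $H$. Then $N=|A|+|B|$ satisfies $2\le N\le 2n/\Delta+2$. Hence $N^2\delta\le 8n^2\delta/\Delta^2+8\delta$, which gives
$$N^2\delta\le\Delta/12\qquad\text{and}\qquad N\delta\le\Delta/24. \tag{1}$$

**Definition 1 (Penalty).** For a layer $t$ and any vertex $v$, let
$$e_t(v)=\min_u\Big(d(v,u)+2\max\{0,\;t+\Delta-h(u)\}\Big)-\Delta,$$
where $u$ ranges over the graph containing $v$. The *penalty* of a vertex $v$ in layer $t$ is $e(v)=e_t(v)$. The roots have penalty $0$.

**Observation 1.** *The following hold for every layer $t$.*

- (a) *If $h(v)=t$, then $e(v)\ge0$. Equality holds if $v$ lies on a shortest path from the root to a vertex of height $t+\Delta$.*
- (b) *For $v,v'$ in the same graph, $|e_t(v)-e_t(v')|\le d(v,v')$.*
- (c) *Partners $v,w$ in a $\delta$-correspondence satisfy $|h(v)-h(w)|\le\delta$ and $|e_t(v)-e_t(w)|\le3\delta$.*

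Part (a) follows from $d(v,u)\ge h(u)-t$, and (b) from the triangle inequality. For (c), replace the minimizer $u$ by a partner. The first term changes by at most $\delta$ and the second by at most $2\delta$.

The next lemma plays the part of the matching property of signature vertices in [10]. It also holds with the two graphs exchanged.

**Lemma 1.** *Let $v,w$ be partners in a $\delta$-correspondence, with $v\in A$ and $e(v)\le\Delta-3\delta$. There is a vertex $w^*\in B$ with $h(w^*)=h(v)$ and*
$$d(w,w^*)+e(w^*)\le e(v)+5\delta.$$

*Proof.* If $v=o_G$, take $w^*=o_H$. Otherwise let $t=h(v)$. By Observation 1(c) we have $e_t(w)\le e(v)+3\delta\le\Delta$.

First suppose that $h(w)\ge t$. Let $w^*$ be the vertex of height $t$ on a shortest path from $w$ to the root. Then $d(w,w^*)\le\delta$ and $e(w^*)\le e_t(w)+\delta$, which proves the claim.

Now suppose that $h(w)<t$, and let $u$ attain the minimum in $e_t(w)$. Then $2(t+\Delta-h(u))\le e_t(w)+\Delta\le2\Delta$, so $h(u)\ge t$. Heights change by at most one along an edge, so a shortest path from $w$ to $u$ contains a vertex $w^*$ of height $t$. Using $u$ in the definition of $e_t(w^*)$ gives $e(w^*)\le e_t(w)-d(w,w^*)$. ∎

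### 2.2 Passages

For $v,v'$ both in $A$ or both in $B$, define the *penalized distance*
$$D(v,v')=d(v,v')+e(v)+e(v').$$
For $\theta\ge0$, let $A_\theta$ be the graph on $\{v\in A: 2e(v)\le\theta\}$ in which $v$ and $v'$ are adjacent if $D(v,v')\le\theta$. Define $B_\theta$ in the same way.

As $\theta$ grows, vertices are inserted and components merge. There are fewer than $2N$ such events in the two graphs together. Hence one of the intervals $(11\delta i,\,11\delta(i+1)]$ with $1\le i\le2N$ contains no event. We fix $\theta=11\delta i$ for such an interval. By (1),
$$11\delta\le\theta\le22N\delta<\Delta.$$
The graphs $A_\theta$ and $A_{\theta+11\delta}$ have the same vertices and components, and so do $B_\theta$ and $B_{\theta+11\delta}$.

**Definition 2 (Passage).** The *passages* of $G$ and $H$ are the components of $A_\theta$ and $B_\theta$. For passages $C\ne C'$ and a vertex $z$ of the same graph, let
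$$\rho(C,C')=\min_{v\in C,\;v'\in C'}D(v,v'),\qquad F_C(z)=\min_{v\in C}\big(d(z,v)+e(v)\big).$$

Since $\theta<\Delta$, each root is a passage by itself, and every other passage lies in a single layer.

**Lemma 2.** *Every passage has diameter at most $2\Delta$. Every vertex $z$ has a passage $C$ with $d(z,C)\le F_C(z)\le3\Delta$.*

*Proof.* The diameter is at most $N\theta\le22N^2\delta\le2\Delta$, by (1). If $h(z)\le3\Delta$, take the root as $C$. Otherwise there is a layer $t$ with $h(z)-2\Delta<t\le h(z)-\Delta$. A shortest path from the root to $z$ meets this layer in a vertex of penalty $0$. That vertex belongs to a passage and is within distance $2\Delta$ of $z$. ∎

**Lemma 3.** *Let $R$ be a $\delta$-correspondence. There is a height-preserving bijection $\pi$ from the passages of $G$ to those of $H$ such that*

- (a) *$|\rho(C,C')-\rho(\pi C,\pi C')|\le11\delta$ for all $C\ne C'$, and*
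- (b) *$|F_C(z)-F_{\pi C}(z')|\le6\delta$ for all $C$ and all $(z,z')\in R$.*

*Proof.* Every vertex $v$ of $A_\theta$ has $e(v)<\Delta/2\le\Delta-3\delta$. Fix a partner $w$ of $v$, and let $f(v)$ be the vertex $w^*$ of Lemma 1. The triangle inequality through the fixed partners gives, for all $v,v'$ in $A_\theta$ and all $(z,z')\in R$,
$$D(f(v),f(v'))\le D(v,v')+11\delta, \tag{2}$$
$$d(z',f(v))+e(f(v))\le d(z,v)+e(v)+6\delta. \tag{3}$$

Taking $v=v'$ in (2) shows that $f(v)$ is a vertex of $B_{\theta+11\delta}$, and hence of $B_\theta$. By (2), adjacent vertices of $A_\theta$ are mapped to adjacent or equal vertices of $B_{\theta+11\delta}$. So $f$ maps each passage $C$ into a single passage, which we call $\pi C$. Symmetrically, we obtain a map $g$ from $B_\theta$ to $A_\theta$ with the same properties.

Apply (3) for $g$ to the vertex $f(v)$ and the partners $v,w$. Together with Lemma 1, this gives
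$$d(v,g(f(v)))+e(g(f(v)))\le d(w,f(v))+e(f(v))+6\delta\le e(v)+11\delta.$$
Thus $D(v,g(f(v)))\le2e(v)+11\delta\le\theta+11\delta$, so $v$ and $g(f(v))$ lie in the same passage. The same holds for $f\circ g$. Hence $\pi$ is a bijection, and $g$ induces its inverse.

Inequalities (2) and (3) give one direction of (a) and (b). Their counterparts for $g$ give the other. ∎

### 2.3 The algorithm

Sort the values $\rho(C,C')$ of both graphs into one list. Cut the list wherever consecutive values differ by more than $11\delta$, and give each piece its own color. Values that differ by at most $11\delta$ receive the same color. Values of the same color differ by at most $11N^2\delta\le\Delta$.

The *passage graph* of $G$ is the complete graph on its passages, with the edge $CC'$ colored by the color of $\rho(C,C')$. The passage graph of $H$ is defined in the same way. By Lemma 3(a), the bijection $\pi$ is an isomorphism between them.

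An isomorphism test may return a different isomorphism, so we show that any one will do. For a bijection $\sigma$ between the passages and a radius $\lambda\ge 0$, let
$$R_\lambda(\sigma)=\{(z,z') : d(z,C)\le\lambda\text{ and }d(z',\sigma C)\le\lambda\text{ for some passage }C\}.$$

**Lemma 4.** *If $\sigma$ is an isomorphism of the passage graphs, then $\mathrm{dis}(R_\lambda(\sigma))\le4\lambda+11\Delta$. For $\lambda\ge3\Delta$, this relation is a correspondence.*

*Proof.* Take pairs $(z_1,z_1')$ and $(z_2,z_2')$ in the relation, witnessed by passages $C_1$ and $C_2$. If $C_1=C_2$, then $d(z_1,z_2)$ and $d(z_1',z_2')$ are both at most $2\lambda+2\Delta$.

Otherwise, recall that passages have diameter at most $2\Delta$, and that two penalties in passages sum to at most $\theta<\Delta$. Therefore $|d(z_1,z_2)-\rho(C_1,C_2)|\le2\lambda+5\Delta$, and the same holds in $H$. The two values of $\rho$ have the same color, so they differ by at most $\Delta$. This proves the bound. The last claim follows from Lemma 2. ∎

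**Theorem 5.** *Let $G$ and $H$ be connected unweighted graphs with at most $n$ vertices. We can compute a correspondence with distortion $O((n^2\,\mathrm{opt})^{1/3})$ in polynomial time plus polynomially many isomorphism tests. In particular, $d_{GH}(G,H)$ can be approximated within a factor $O(n^{2/3})$ in quasi-polynomial time.*

*Proof.* If $G$ and $H$ are isomorphic, return an isomorphism. Otherwise $\mathrm{opt}\ge1$. Fix $o_G$, and try every $o_H$ and every integer $\delta\in[1,n]$, with $\Delta=\lceil100(n^2\delta)^{1/3}\rceil$. For each choice, build the passage graphs in polynomial time. If they have an isomorphism $\sigma$, record $R_{3\Delta}(\sigma)$. Return the recorded correspondence of least distortion.

Consider the choice where $\delta=\mathrm{opt}$ and $o_H$ is a partner of $o_G$ in an optimal correspondence. By Lemma 3 an isomorphism exists, and by Lemma 4 the recorded correspondence has distortion at most $23\Delta$. ∎

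## 3 Handling bijections

Now let both graphs have exactly $n\ge2$ vertices. To extract a bijection from $R_\lambda(\sigma)$, we need $\sigma$ to match passages that have about equally many vertices around them. Assigning each vertex to its nearest passage is unstable under small distortion. We instead spread each vertex over the passages with exponential weights, as in the exponential mechanism [12].

Throughout this section, let
$$\ell=\lceil\ln n\rceil,\qquad \Lambda=\big\lceil100(n^2\delta/\ell^2)^{1/3}\big\rceil,\qquad\Delta=\ell\Lambda.$$
Then $\Delta^3\ge10^6n^2\delta\ell$ and $\Delta=O((n^2\delta\log n)^{1/3})$, so Section 2 applies. If $\Delta\ge n$, every bijection has distortion below $\Delta$. We therefore assume that $\Delta<n$, which gives $N\le4n/\Delta$.

### 3.1 Balancing the passages

Let $\beta=1-1/\Lambda$. For a vertex $z$ and a passage $C$ of the same graph, define the *weight* and the *mass*
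$$\omega_z(C)=\frac{\beta^{F_C(z)}}{\sum_{C'}\beta^{F_{C'}(z)}},\qquad \mu(C)=\sum_z\omega_z(C).$$
These are rational numbers that can be computed in polynomial time. Let $\eta=24n\delta/\Lambda$ and $\Gamma=\lceil\eta\rceil+N+1$. Then
$$N\Gamma\le N\eta+2N^2\le128\,n^2\delta\ell/\Delta^2\le\Delta/2. \tag{4}$$
Given a *shift* $s\in\{0,\dots,\Gamma-1\}$, we label each passage $C$ with $\lfloor(\mu(C)+s)/\Gamma\rfloor$.

**Lemma 6.** *If the $\delta$-correspondence $R$ is a bijection, then for some shift the map $\pi$ of Lemma 3 preserves all labels.*

*Proof.* Let $(z,z')\in R$. By Lemma 3(b), we have $\omega_{z'}(\pi C)\ge\beta^{12\delta}\omega_z(C)$ for every $C$. Both weight vectors sum to one, so their $\ell_1$-distance is at most $2(1-\beta^{12\delta})\le24\delta/\Lambda$. Summing over the $n$ pairs of $R$ gives $\sum_C|\mu(C)-\mu(\pi C)|\le\eta$.

The labels of $C$ and $\pi C$ differ only if an integer congruent to $-s$ modulo $\Gamma$ lies between their masses. Over all $C$, there are at most $\eta+N<\Gamma$ integers in these intervals. Hence some shift avoids all of them. ∎

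**Lemma 7.** *If a bijection $\sigma$ between the passages preserves labels, then $R_{6\Delta}(\sigma)$ contains a bijection from $V(G)$ to $V(H)$.*

*Proof.* Call a vertex $z$ and a passage $C$ *far* if $d(z,C)>5\Delta$. By Lemma 2, a far pair has weight $\omega_z(C)\le\beta^{2\Delta}\le n^{-2}$. In each graph, the far pairs thus have total weight at most $1$.

We verify Hall's condition for a nonempty set $S\subseteq V(G)$. Let $\mathcal C$ be the set of passages within distance $5\Delta$ of $S$. Let $T$ be the set of vertices of $H$ within distance $5\Delta$ of a passage in $\sigma(\mathcal C)$. Both sets are nonempty, and the bound on far pairs gives
$$\mu(\mathcal C)\ge|S|-1\qquad\text{and}\qquad\mu(\sigma(\mathcal C))\le|T|+1.$$
Masses with equal labels differ by less than $\Gamma$. By (4), it follows that $|T|\ge|S|-2-N\Gamma\ge|S|-\Delta$.

Since $H$ is connected, the $\Delta$-neighborhood of $T$ is either all of $H$ or has at least $|T|+\Delta$ vertices. In both cases it has at least $|S|$ vertices. Each of them has a partner in $S$ under $R_{6\Delta}(\sigma)$. ∎

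**Theorem 8.** *Let $G$ and $H$ be connected unweighted graphs with $n$ vertices each. We can compute a bijection with distortion $O((n^2\,\mathrm{opt}_{\mathrm{bij}}\log n)^{1/3})$ in polynomial time plus polynomially many isomorphism tests.*

*Proof.* Proceed as in Theorem 5, but also try every shift, and require $\sigma$ to preserve labels. Record a perfect matching in $R_{6\Delta}(\sigma)$, which exists by Lemma 7. For $\delta=\mathrm{opt}_{\mathrm{bij}}$, the correct root and a suitable shift, Lemmas 3 and 6 show that $\sigma$ exists. By Lemma 4, the recorded bijection has distortion at most $35\Delta$. ∎

### 3.2 Achieving polynomial running time for trees

Suppose that $G$ and $H$ are trees. We replace each passage graph by a rooted *passage tree*. Its root is the passage formed by the root vertex, and its children are the passages of the first layer.

Let $C$ be a passage in a later layer $t$. Vertices that are adjacent in $A_\theta$ or $B_\theta$ are at distance less than $\Delta$. Hence all vertices of $C$ have the same ancestor $a$ at height $t-\Delta$. Since $e(a)=0$, this ancestor lies in a passage, which we make the parent of $C$.

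**Lemma 9.** *The map $\pi$ of Lemma 3 is an isomorphism of the rooted passage trees. Every such isomorphism $\sigma$ satisfies $\mathrm{dis}(R_\lambda(\sigma))\le4\lambda+8\Delta$.*

*Proof.* Take $C$, $t$ and $a$ as above. For $v\in C$ and $v'$ in layer $t-\Delta$, we have $D(v,v')=\Delta+e(v)+D(a,v')$. For a passage $C'$ in that layer, it follows that
$$\rho(C,C')=\Delta+\min_{v\in C}e(v)+\min_{v'\in C'}D(a,v').$$
The last term is $0$ if $C'$ is the parent of $C$. Otherwise it exceeds $\theta+11\delta\ge22\delta$, by the choice of $\theta$. So the parent minimizes $\rho(C,\cdot)$ in its layer, with a margin of more than $22\delta$. The map $\pi$ preserves heights and changes $\rho$ by at most $11\delta$, so it preserves parents.

For the second claim, take vertices $v\in C$ and $v'\in C'$ in arbitrary passages. Let $t$ be the height of the deepest common ancestor of $C$ and $C'$ in the passage tree. The ancestors of $v$ in earlier layers lie in the ancestors of $C$, and likewise for $v'$. Hence the root paths of $v$ and $v'$ agree up to height at least $t-\Delta$. They do not share a vertex in the next layer, which has height at most $t+2\Delta$. Therefore
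$$|d(v,v')-(h(v)+h(v')-2t)|\le4\Delta.$$
The isomorphism $\sigma$ preserves all three heights in this expression. Moving each of the four vertices involved by at most $\lambda$ gives the bound. ∎

Using Lemma 9 in place of Lemma 4, the algorithm of Theorem 8 only tests isomorphism of trees.

**Theorem 10.** *For two unweighted trees with $n$ vertices each, $\mathrm{opt}_{\mathrm{bij}}$ can be approximated within a factor $O(n^{2/3}\log^{1/3}n)$ in polynomial time.*

## 4 Constructing hard instances

The algorithm loses $N^2\delta$ because $N$ passages have about $N^2$ distances, and these may form one chain of close values. We show that graphs with about $N^3$ vertices can contain such chains, and that the chains can encode a hard problem.

Let $q\ge6$ be the product of the first several primes. By Chebyshev's bound, each of these primes is $O(\log q)$. Dealing them out alternately gives a coprime factorization $q=p_1p_2$ with $p_1,p_2=O(\sqrt{q\log q})$.

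For $a\in\mathbb Z_q$, let $|a|_q$ be its distance to $0$ on the cycle $\mathbb Z_q$. Given $W\in\mathbb Z_q^{m\times k}$ and $b\in\mathbb Z_q^m$, define
$$\kappa=\min_{s\in\mathbb Z_q^k}\;\max_j\;|b_j-(Ws)_j|_q.$$
We construct graphs $G$ and $H$ with $\kappa\le\mathrm{opt}\le\mathrm{opt}_{\mathrm{bij}}\le14\kappa$.

### 4.1 Encoding a linear system

We write $Ws+x=b$ as a system with at most three unknowns per equation. Its unknowns are the $s_i$, the $x_j$, and partial sums $y_{j,i}$ for $1\le i\le k$. With $y_{j,0}=x_j$, the equations are
$$y_{j,i}-y_{j,i-1}-W_{ji}s_i=0,\qquad y_{j,k}=b_j. \tag{5}$$
We encode them modulo each prime factor of $q$, in the manner of Cai, Fürer and Immerman [6].

**Terminals.** Each graph has special vertices called *terminals*. One is the *hub*. The others form the following classes, where $r$ ranges over the prime factors of $q$.

- For each unknown $z$ and each $r$, there is a *residue class* $\{(z,r,a):a\in\mathbb Z_r\}$ and a *shadow class* $\{(z,r,a)^*:a\in\mathbb Z_r\}$.
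- For each equation and each $r$, there is an *equation class*. In $H$ it consists of the assignments modulo $r$ to the unknowns of that equation that satisfy it. In $G$ it is defined in the same way, with the right-hand side replaced by $0$.
- For each $j$, there is a *red class* $\mathbb Z_{p_1}$ and a *blue class* $\mathbb Z_{p_2}$.

Every equation has a coefficient equal to $1$, so corresponding classes have equal size. Number the classes $1,\dots,K$, and let $L=(K+3)q$, which is even.

**Links.** A *link of type $i$* is a path of length $L+iq$ between two terminals. We add the following links.

- The hub has a link of type $2+c$ to every terminal of class $c$.
- The terminal $(z,r,a)$ has a link of type $1$ to $(z,r,a)^*$, and one of type $2$ to $(z,r,a+1)^*$.
- An assignment $a$ in an equation class for $r$ has a link of type $1$ to $(z,r,a_z)$, for each unknown $z$ of the equation.
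- A red terminal $u$ for index $j$ has a link of type $1$ to $(x_j,r,u\bmod r)$, for each $r\mid p_1$. Blue terminals are linked in the same way for each $r\mid p_2$.

**Wheels.** For each $j$, we add a cycle on $\mathbb Z_q$. Each red and each blue terminal for $j$ is attached to this cycle by a *spoke*, a path of length $L/2$. Identify $\mathbb Z_q$ with $\mathbb Z_{p_1}\times\mathbb Z_{p_2}$ by the Chinese remainder theorem. The spoke of the red terminal $u$ ends at $(u,0)$, and the spoke of the blue terminal $v$ ends at $(0,-v)$. For $a\in\mathbb Z_q$, the red terminal $a\bmod p_1$ and the blue terminal $a\bmod p_2$ are thus at distance $L+|a|_q$ within this *wheel*.

**Tails.** Everything built so far is the *core*. Finally, we attach to every terminal a *tail*, a path of length $8L$, whose free end is its *tip*.

There are $K=O(mk\log q)$ classes and $O(\sqrt q\,mk\log^3q)$ terminals. The number of links is larger by at most a factor $O(\log q)$. Each graph therefore has
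$$n=O(q^{3/2}m^2k^2\log^5q) \tag{6}$$
vertices, and it can be built in time polynomial in this bound.

**Lemma 11.** *The core has diameter at most $6L$. The distance between two distinct terminals is $L+iq$ if they share a link of type $i$. It equals their distance within the wheel, which lies in $[L,L+q/2]$, if they share a wheel. In all other cases it is at least $2L$.*

*Proof.* Every core vertex is within distance $L$ of a terminal, and every terminal is within distance $2L$ of the hub. This bounds the diameter.

Cut a shortest path between two terminals at the terminals it visits. Each piece lies in one link or wheel and has length at least $L$. A path with two or more pieces therefore has length at least $2L$. Distances between terminals within one link or wheel are below $2L$, and no two terminals share more than one link or wheel. ∎

### 4.2 Bounding the distortion

**Lemma 12.** *The graphs have equally many vertices, and $\mathrm{opt}_{\mathrm{bij}}\le14\kappa$.*

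*Proof.* Take a solution of (5) with $\max_j|x_j|_q=\kappa$. We define a bijection $\varphi$ from $V(G)$ to $V(H)$. It fixes the hub. It translates the residue and shadow classes of each unknown by the value of that unknown. It adds the solution to every assignment in an equation class, and it translates the red and blue classes for $j$ by $x_j$.

This map preserves links and their types. We extend it along links, spokes and tails. On the cycle for $j$, let $\varphi$ be the rotation by $(x_j\bmod p_1,\,0)$.

Every edge is mapped to an edge, except possibly the edges that join a blue spoke to its cycle. The foot $(0,-v)$ of such a spoke is mapped to $(x_j,-v)$, while the image of the spoke has its foot at $(0,-v-x_j)$. These two cycle vertices differ by $x_j$. So an exceptional edge is mapped to a pair at distance at most $1+\kappa$.

A shortest path has length at most $6L$ in the core. It therefore traverses at most $12$ spokes completely and at most two partially, so it uses at most $14$ exceptional edges. Hence $\varphi$ increases distances by at most $14\kappa$. The same argument applies to $\varphi^{-1}$. ∎

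**Lemma 13.** *We have $\mathrm{opt}\ge\kappa$.*

*Proof.* Let $R$ be a correspondence with distortion $\gamma$. Since $\kappa\le q/2$, we may assume that $\gamma<q/2$. We first extract a bijection between the terminals.

For each terminal $u$ of $G$, choose a partner $w_u$ of its tip. For $u\ne u'$ we have
$$d(w_u,w_{u'})\ge16L+d(u,u')-\gamma. \tag{7}$$
The core has diameter at most $6L$, and $w_{u'}$ is within distance $8L$ of the core. So $w_u$ is at distance at least $2L-\gamma>0$ from the core, and it lies on the tail of some terminal $\psi(u)$. By (7), different terminals give different tails. Hence $\psi$ is a bijection, and (7) also yields $d(\psi(u),\psi(u'))\ge d(u,u')-\gamma$.

The tip of $\psi(u)$ is within distance $6L+\gamma$ of $w_u$. Its partners are thus within distance $6L+2\gamma<8L$ of the tip of $u$, so they lie on the tail of $u$. Comparing the distance between two tips of $H$ with that between their partners gives $d(u,u')\ge d(\psi(u),\psi(u'))-\gamma$. So $\psi$ has distortion at most $\gamma$.

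By Lemma 11 and $\gamma<q/2$, the map $\psi$ preserves links and their types. The hub is the only terminal with more than one link of type at least $3$. Thus $\psi$ fixes the hub, and therefore it preserves every class.

The links to a shadow class force $\psi$ to commute with $a\mapsto a+1$ on the corresponding residue class. So $\psi$ is a translation on each residue class. By the Chinese remainder theorem, the translations for an unknown $z$ combine into one value $\bar z\in\mathbb Z_q$.

In an equation class for $r$, the zero assignment is linked to the terminals $(z,r,0)$. Its image is linked to the terminals $(z,r,\bar z\bmod r)$, and it satisfies the equation in $H$. This holds for every $r$, so the values $\bar z$ solve (5).

In the same way, the red and blue terminals $0$ for index $j$ are mapped to $\bar x_j\bmod p_1$ and $\bar x_j\bmod p_2$. Their distance changes from $L$ to $L+|\bar x_j|_q$. Hence $|\bar x_j|_q\le\gamma$ for all $j$, and $\kappa\le\gamma$. ∎

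**Theorem 14.** *Assume the LWE hypothesis, and let $0<\varepsilon<2/3$. No randomized quasi-polynomial-time algorithm approximates $d_{GH}$ or $\mathrm{opt}_{\mathrm{bij}}$ within a factor $n^{2/3-\varepsilon}$ on connected unweighted graphs with $n$ vertices.*

*Proof.* Let $q$ be the least product of initial primes with $q\ge k^{3/\varepsilon}$, and let $m=k\lceil\log_2q\rceil+k$. Both are polynomially bounded in $k$. Given $(W,b)$, construct $G$ and $H$. By (6), they have $n=O(q^{3/2}k^5)$ vertices.

If $b=Ws+x$ with Gaussian $x$, then $\kappa\le k$ with probability $1-o(1)$. By Lemma 12, an $n^{2/3-\varepsilon}$-approximation of $\mathrm{opt}$ or $\mathrm{opt}_{\mathrm{bij}}$ then returns at most
$$14k\,n^{2/3-\varepsilon}=O(q^{1-3\varepsilon/2}k^{13/3})=o(q).$$

Now let $b$ be uniform. At most half of all residues $a$ have $|a|_q<q/8$. A union bound over $s$ gives $\Pr[\kappa<q/8]\le q^k2^{-m}\le2^{-k}$. By Lemma 13, both optima are then at least $q/8$ with probability $1-o(1)$.

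The approximation would thus distinguish the two cases in time quasi-polynomial in $k$, contradicting the hypothesis. ∎
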